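\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\EMAJ}{\mathrm{EMAJ}}
\newcommand{\MAJ}{\mathrm{MAJ}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\qNP}{\mathsf{Quasi}\text{-}\mathsf{NP}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ACC}{\mathsf{ACC}}
\newcommand{\Ppoly}{\mathsf{P}/\mathsf{poly}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title{Lower Bounds Against Sparse Symmetric Functions from $\#$SAT Algorithms:
A Gate-by-Gate Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
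\maketitle

\begin{abstract}
We revisit a theorem of Vyas and Williams on deriving circuit lower bounds from counting
algorithms. Let $f$ be a symmetric function that accepts $O(1)$ Hamming weights. Their theorem
says that a non-trivial $\#$SAT algorithm for a class $\C$ gives lower bounds against
$f\circ\C$, for $\NEXP$ or for $\qNP$ according to the speed of the algorithm.

We give a short proof. Like the original, it supplies a nondeterministic GAP-UNSAT algorithm to
the standard algorithms-to-lower-bounds connection for general circuits. The original algorithm
combines hitting sets, error-correcting codes, PCPs of proximity, derandomized serial
repetition, and the FGLSS reduction. Ours uses none of these, and has two steps:
\begin{itemize}
\item Guess a linear combination of $\C$-circuits for each gate of the input circuit.
\item Accept if one explicit polynomial in the guesses has mean less than $1/2$.
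\end{itemize}
Good guesses exist by a pigeonhole argument in the style of Levin's proof of the XOR lemma,
which we give in full. The proof does not need $\C$ to compute parity or to be closed under
negation, and it also allows a majority gate in place of $f$.
\end{abstract}

\section{Introduction}

Several of the strongest known circuit lower bounds are by-products of algorithm design. An
algorithm that analyzes circuits a little faster than brute force exposes a weakness in them,
and this weakness can be turned into a hard function.

\begin{theorem}[\cite{Wil13,Wil14,MW18}, Informal]
For a class $\C$ with suitable closure properties, a SAT algorithm that beats exhaustive search
by every polynomial factor implies that $\NEXP$ lacks polynomial-size $\C$-circuits. Saving a
factor $2^{n^\eps}$ on circuits of size $2^{n^\eps}$ gives the same conclusion for
$\qNP=\bigcup_a\NTIME[2^{\log^a n}]$.
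\end{theorem}

Vyas and Williams~\cite{VW20} showed that an algorithm for \emph{counting} satisfying
assignments buys an extra gate: the lower bound then holds against $f\circ\C$ for every sparse
symmetric $f$. Here a symmetric function is \emph{$k$-sparse} if it accepts at most $k$ Hamming
weights. The basic example is exact majority ($\EMAJ$), for which $k=1$.

\paragraph*{How much machinery does the extra gate require?}
The proof in~\cite{VW20} certifies that a general circuit has few satisfying assignments by way
of a chain of reductions. It widens the gap with a hitting set, encodes the input with an
error-correcting code, applies a PCP of proximity and derandomized serial repetition, and passes
to Independent Set by the FGLSS reduction. The last two steps must be shown to respect partial
assignments.

Later work obtained stronger conclusions, again with substantial tools. Chen and
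Ren~\cite{CR20} proved strong average-case lower bounds, and lower bounds against
$\MAJ\circ\C$, from algorithms that estimate acceptance probabilities. They use randomized
encodings, PCPs of proximity, and nondeterministic pseudorandom generators. Chen, Lyu, and
Williams~\cite{CLW20} proved almost-everywhere bounds for $\mathsf{E}^{\mathsf{NP}}$. They first
establish hardness against approximate linear combinations of circuits, using PCPs of proximity
as in~\cite{CW19}, and then amplify it with an XOR lemma. Chen~\cite{Che23} reorganized the
algorithmic method around derandomizing Merlin--Arthur proofs.

\subsection{Checking Each Gate Directly Is Enough}

We prove the Vyas--Williams theorem without reducing the given circuit to any other problem.
Our conventions on circuit classes are the usual ones, and are listed in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\C$ be closed under $\AND_2$ and contain the all-ones function and the single variables.
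Let $f$ be a family of $k$-sparse symmetric functions, where $k$ is a constant.
\begin{enumerate}
\item Suppose that for every $c$, $\#$SAT for $n$-input $\C$-circuits of size $n^c$ is solvable
in time $O(2^n/n^c)$. Then $\NEXP$ does not have polynomial-size $f\circ\C$ circuits.
\item Suppose that for some $\eps\in(0,1)$, $\#$SAT for $n$-input $\C$-circuits of size
$2^{n^\eps}$ is solvable in time $O(2^{n-n^\eps})$. Then for every integer $a\ge1$, $\qNP$ does
not have $f\circ\C$ circuits of size $2^{\log^a n}$.
\end{enumerate}
\end{theorem}

This contains the main theorem of~\cite{VW20} (Theorem~1.3 there) and its quasi-polynomial
version (Theorem~4.1 there). Those statements also assume that $\C$ is closed under negation
and computes parity. Of these assumptions we keep only the parity of one bit.

We use two outside facts. One is Hoeffding's inequality. The other is the standard connection
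between GAP-UNSAT algorithms and lower bounds for \emph{general} circuits
(Theorems~\ref{thm:mw} and~\ref{thm:w}), which is also a black box in~\cite{VW20}. That
connection rests on ordinary PCPs and easy witness lemmas. It does not involve $\C$, $f$, or
counting, and we do not simplify it. Everything that~\cite{VW20} builds on top of it is replaced
by Lemmas~\ref{lem:sign} and~\ref{lem:flat} and Theorem~\ref{thm:alg}.

\subsection{Intuition}

Suppose the lower bound fails, so that Circuit Evaluation has small $f\circ\C$ circuits. Given
an unsatisfiable circuit $D$ of size $s$, we want to certify that it rejects most inputs. A
$\#$SAT algorithm lets us average any constant-degree polynomial in linear combinations of
$\C$-circuits. So if the $\pm1$ value $\chi(x)$ of each gate were close to such a combination,
we could guess the combinations and measure how far they are from obeying the gates. With mean
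squared error well below $1/s$ per gate, we could afford to add up all $s$ errors.

The assumption appears to give much less. It gives a linear combination with the right
\emph{sign}, whose magnitude varies between $1$ and a large number $T$. However, it gives this
for every function with small circuits, including the product $\chi(x_1)\cdots\chi(x_m)$, and
$T$ grows only polynomially or quasi-polynomially with $m$. Now fix the blocks $x_1,\dots,x_m$
one at a time, trying to make the average magnitude large. The total gain is at most $T$, so at
some block no choice gains more than $T^{1/m}$, which is very close to $1$. As a function of
that block, the average magnitude has a maximum barely above its mean, and so it is nearly
constant. This is the approximation we wanted. The $m$ copies appear only in the proof that
good guesses exist: the algorithm always counts over the original $n$ variables.

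\paragraph*{Sources of the ideas.}
Guessing and checking a representation of every gate is due to Williams~\cite{Wil14}, who later
did so with exact linear combinations~\cite{Wil18b}. Chen and Williams~\cite{CW19} tested
approximate combinations by averaging low-degree polynomials. The squaring in
Lemma~\ref{lem:sign} is from~\cite{VW20}. The plan of passing from a top majority gate to
approximate combinations is from~\cite{CR20}; see also~\cite{CLLO21}. Lemma~\ref{lem:flat} is a
variant of the XOR lemma for linear sums in~\cite{CLW20}, which comes from Levin's
argument~\cite{Lev87,GNW95}. Our case is easier because the sign is correct on every input.
(For other recent simplifications of the XOR lemma, see~\cite{Vio26}.) What we add is the
observation that this argument, applied to the gates of the GAP-UNSAT instance itself with $m$
much larger than $s$, is accurate enough to make the PCP of proximity and all the accompanying
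amplification unnecessary.

\section{Preliminaries and Organization}\label{sec:prelim}

Expectations are over uniformly random inputs, and $\|H\|=(\E H^2)^{1/2}$ for a real function
$H$. For $\chi:\{0,1\}^n\to\{\pm1\}$ we write
$\chi^{\otimes m}(x_1,\dots,x_m)=\chi(x_1)\cdots\chi(x_m)$, where each $x_j$ is a block of $n$
bits.

\paragraph*{Circuit Notation.}
A \emph{general} circuit has gates of fan-in two, and its size counts both inputs and gates.
For a class $\C$ we adopt the following conventions, which are implicit in~\cite{VW20}. Circuits
have descriptions of length polynomial in their size, which can be recognized and evaluated in
polynomial time. Fixing inputs to constants leaves a circuit in $\C$, with at most polynomial
growth. Closure under $\AND_2$ means that a $\C$-circuit for $C_1\wedge C_2$ can be produced from
$C_1,C_2\in\C$ in polynomial time. Since symmetric functions have polynomial-size circuits, an
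$f\circ\C$ circuit of size $t$ has an equivalent general circuit of size $\poly(t)$.

From now on, $\C$ and $f$ are as in Theorem~\ref{thm:main}.

\begin{definition}
A \emph{$\C$-sum} is an expression $H=\sum_i\alpha_iC_i$ with rational $\alpha_i$ and
$C_i\in\C$. Its \emph{size} is the length of its description in bits. A $\C$-sum $F$
\emph{$T$-represents} a $\pm1$-valued function $\chi$ if $F$ has size at most $T$ and
$1\le\chi(x)F(x)\le T$ for all $x$.
\end{definition}

The product of two Boolean values is their AND. Hence a constant-degree rational polynomial in
$\C$-sums can be expanded into a single $\C$-sum in polynomial time. The mean
$\E H=\sum_i\alpha_i\,\E C_i$ can then be computed exactly, with one $\#$SAT call per term.

The next lemma is the only place where sparsity is used.

\begin{lemma}\label{lem:sign}
If $g$ has an $f\circ\C$ circuit of size $t$, then some $\C$-sum $\poly(t)$-represents $(-1)^g$.
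\end{lemma}

\begin{proof}
Let $L$ be the sum of the $\C$-circuits feeding the top gate. There is a set
$V\subseteq\{0,\dots,t\}$ with $|V|\le k$ such that $g(x)=1$ exactly when $L(x)\in V$. Put
\[F=2\prod_{v\in V}(L-v)^2-1.\]
Then $F=-1$ where $g=1$, and $1\le F\le 2t^{2k}$ where $g=0$. As $k$ is constant, $F$ expands
into a $\C$-sum of size $\poly(t)$.
\end{proof}

\subsection{GAP-UNSAT Algorithms Give Lower Bounds for General Circuits}

A nondeterministic algorithm \emph{solves GAP-UNSAT} if, given a general circuit $D$, it has an
accepting computation when $D$ is unsatisfiable and has none when $\E D\ge1/2$.\footnote{The
algorithm of Section~\ref{sec:main} works equally well with any positive constant in place of
$1/2$.}

\begin{theorem}[\cite{MW18}]\label{thm:mw}
Suppose that for some $\delta\in(0,1)$, GAP-UNSAT for circuits with $n$ inputs and size at most
$2^{n^\delta}$ is solvable in nondeterministic time $O(2^{n-n^\delta})$. Then for every $a$,
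$\qNP$ does not have general circuits of size $2^{\log^a n}$.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:flat} turns sign representations into approximations. Section~\ref{sec:main}
gives the GAP-UNSAT algorithm and deduces the $\qNP$ part of Theorem~\ref{thm:main}.
Section~\ref{sec:maj} treats a top majority gate. Section~\ref{sec:nexp} deduces the $\NEXP$
part from the same algorithm.

\section{From Sign Representations to Approximations}\label{sec:flat}

\begin{lemma}\label{lem:flat}
Let $s\ge n\ge1$ and $T\le2^s$ be integers, let $m=s^3$, and let
$\chi:\{0,1\}^n\to\{\pm1\}$. If a $\C$-sum $F$ $T$-represents $\chi^{\otimes m}$, then there is
a $\C$-sum $H$ on $n$ variables, of size $\poly(s,T)$, such that
\begin{equation}\label{eq:approx}
|H(x)|\le3\ \text{ for all }x,\qquad\text{and}\qquad\|H-\chi\|\le 2/s.
\end{equation}
\end{lemma}

\begin{proof}
The magnitude $W=|F|=\chi^{\otimes m}F$ takes values in $[1,T]$. Let $M_0=\E W$. Choose
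$z_1,\dots,z_m\in\{0,1\}^n$ in order, taking $z_j$ to maximize
\[M_j=\E_y\,W(z_1,\dots,z_j,y),\]
where $y$ ranges over the last $m-j$ blocks. Since $M_m/M_0\le T\le2^s\le(1+1/s^2)^m$, there is
a $j\in\{1,\dots,m\}$ with $M_j/M_{j-1}\le1+1/s^2$. Write $z=(z_1,\dots,z_{j-1})$ and
\[w(x)=\frac{\E_y\,W(z,x,y)}{M_{j-1}}.\]
Then $\E w=1$, and $0\le w\le1+1/s^2$ by the choice of $z_j$. Therefore
\begin{equation}\label{eq:var}
\|w-1\|^2=\E w^2-1\le(1+1/s^2)\,\E w-1=1/s^2.
\end{equation}

It remains to approximate $\chi w$ by a small $\C$-sum. Since $\chi(x)^2=1$,
\[\chi(x)w(x)=\E_y\,G_y(x),\qquad\text{where}\qquad
G_y(x)=\frac{\chi^{\otimes(m-1)}(z,y)}{M_{j-1}}\cdot F(z,x,y).\]
For fixed $y$, the function $G_y$ is a constant times a restriction of $F$. The constant is a
rational with $\poly(s,T)$ bits, because $M_{j-1}$ is an average of $\pm F$ over at most $2^{nm}$
points. Thus $G_y$ is a $\C$-sum of size $\poly(s,T)$. Also $|G_y|\le T$, as $M_{j-1}\ge1$.

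Let $H$ be the average of $G_y$ over $4ns^2T^2$ independent random choices of $y$. For each $x$,
Hoeffding's inequality gives
\[\Pr\big[\,|H(x)-\chi(x)w(x)|>1/s\,\big]\le2e^{-2n}<2^{-n}.\]
So for some choice of the samples, $|H-\chi w|\le1/s$ everywhere. Then
$|H|\le1+1/s^2+1/s\le3$, and $\|H-\chi\|\le1/s+\|w-1\|\le2/s$ by~\eqref{eq:var}.
\end{proof}

\section{Main Result}\label{sec:main}

Both parts of Theorem~\ref{thm:main} come from one algorithm. Recall that Circuit Evaluation is
the language in $\mathsf{P}$ whose strings consist of a general circuit followed by an
assignment that satisfies it.

\begin{theorem}\label{thm:alg}
Let $S(N)$ be $N^a$ or $2^{\log^a N}$, for an integer $a\ge1$. Suppose Circuit Evaluation has
$f\circ\C$ circuits of size $S(N)$ for all large input lengths $N$. Then GAP-UNSAT for circuits
with $n$ inputs and size $s$ is solvable nondeterministically with $B=\poly(S(\poly(s)))$ steps,
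plus at most $B$ calls to $\#$SAT on $n$-input $\C$-circuits of size at most $B$.
\end{theorem}

\begin{proof}
Let $D$ be the given circuit. Increasing $s$ by a constant factor, we may assume that all its
gates are NANDs. We may also assume that $s$ is large, since circuits of constant size can be
handled by exhaustive search. Number the nodes $1,\dots,s$ in topological order, with the inputs
first and the output last. Let $i',i''<i$ be the nodes feeding gate $i$. Let $\chi_i(x)$ be $+1$
or $-1$ according to whether node $i$ has value $0$ or $1$ on input $x$.

Let $R\subset\{\pm1\}^3$ consist of the four rows (input, input, output) of the truth table of
NAND in this encoding. Using Euclidean distance, define a polynomial of degree eight on
$\mathbb{R}^3$ by
\[Q(u)=\prod_{r\in R}|u-r|^2.\]

\medskip\noindent\textbf{Guessing and testing the gates:}
For $i\le n$, set $H_i(x)=1-2x_i=\chi_i(x)$. Guess $\C$-sums $H_{n+1},\dots,H_s$ on $n$
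variables, each of size $\poly(S(s^5))$ for a sufficiently large fixed polynomial. Let
\[\Phi=(H_s-1)^2+\sum_{i=n+1}^{s}Q(H_{i'},H_{i''},H_i),\]
and accept if and only if $\E\Phi<1/2$. As $\Phi$ has constant degree in the $H_i$, we can expand
it into a $\C$-sum and compute its mean within the stated bounds.

\medskip\noindent\textbf{Every guess is rejected if $\E D\ge1/2$:}
We show that $\Phi(x)\ge D(x)$ for all $x$, whatever the guess. Every term of $\Phi$ is
nonnegative, so it is enough to show that $\Phi(x)<1$ implies $D(x)=0$. If $\Phi(x)<1$, then for
each gate $i$ one of the four factors of $Q(H_{i'}(x),H_{i''}(x),H_i(x))$ is less than $1$. This
triple is therefore at distance less than $1$ from some $r\in R$, and has the same signs as $r$.
So the signs of the $H_i(x)$ obey every gate, and by induction $H_i(x)$ has sign $\chi_i(x)$ for
all $i$. Finally $(H_s(x)-1)^2<1$ forces $\chi_s(x)=+1$, that is, $D(x)=0$.

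\medskip\noindent\textbf{Some guess is accepted if $D$ is unsatisfiable:}
Let $m=s^3$. The XOR of $m$ copies of gate $i$ on disjoint inputs has a general circuit of size
$O(s^4)$. This circuit and an assignment to it take at most $s^5$ bits to write down. Hard-wiring
its description into the circuit for Circuit Evaluation gives an $f\circ\C$ circuit of size
$\poly(S(s^5))$ for the XOR. By Lemma~\ref{lem:sign}, $\chi_i^{\otimes m}$ is $T$-represented
with $T=\poly(S(s^5))$, and $T\le2^s$ for large $s$. By Lemma~\ref{lem:flat}, there is a guess
in which every pair $H_i,\chi_i$ satisfies~\eqref{eq:approx}.

Consider the term of $\Phi$ for gate $i$ under this guess. At each $x$, the true triple
$(\chi_{i'}(x),\chi_{i''}(x),\chi_i(x))$ lies in $R$ and so supplies one factor of $Q$. Each of
the other three factors is at most $3\cdot4^2=48$. Hence
\[\E\,Q(H_{i'},H_{i''},H_i)\le
48^3\big(\|H_{i'}-\chi_{i'}\|^2+\|H_{i''}-\chi_{i''}\|^2+\|H_i-\chi_i\|^2\big)=O(1/s^2).\]
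Since $D$ is unsatisfiable, $\chi_s$ is identically $1$, and $\E(H_s-1)^2\le4/s^2$. Adding up
the terms gives $\E\Phi=O(1/s)$, which is less than $1/2$ for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Suppose $\qNP$ has $f\circ\C$ circuits of size $S(N)=2^{\log^a N}$. Then so does Circuit
Evaluation. Put $\delta=\eps/(2a)$. For $s\le2^{n^\delta}$, Theorem~\ref{thm:alg} has
$B=2^{O(n^{\eps/2})}$, which is below $2^{n^\eps}$ for large $n$. The assumed $\#$SAT algorithm
can therefore answer all the calls, and GAP-UNSAT is solved in nondeterministic time
\[2^{\,n-n^\eps+O(n^{\eps/2})}=O(2^{n-n^\delta}).\]
By Theorem~\ref{thm:mw}, $\qNP$ does not have general circuits of size $2^{\log^{a+1}N}$. But its
$f\circ\C$ circuits yield general circuits of size $2^{O(\log^a N)}$, a contradiction.
\end{proof}

\subsection{The Lower Bound for $\EMAJ\circ\ACC^0\circ\THR$}

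The unconditional bound of~\cite{VW20} follows from the counting algorithm used there.

\begin{theorem}[\cite{Wil18a}]\label{thm:acc}
For all $d,q\ge2$ there is an $\eps\in(0,1)$ such that the satisfying assignments of a depth-$d$
$\AC^0[q]\circ\THR$ circuit with $n$ inputs and size $2^{n^\eps}$ can be counted in time
$O(2^{n-n^\eps})$.
\end{theorem}

\begin{corollary}\label{cor:acc}
For all $a,d,q\ge2$, $\qNP$ does not have depth-$d$ $\EMAJ\circ\AC^0[q]\circ\THR$ circuits of
size $2^{\log^a n}$.
\end{corollary}

\begin{proof}
Let $\C$ consist of the conjunctions of depth-$d$ $\AC^0[q]\circ\THR$ circuits. Merging top gates
shows that $\C$ is closed under $\AND_2$. Apply Theorem~\ref{thm:acc} with depth $d+1$, and then
part~2 of Theorem~\ref{thm:main}.
\end{proof}

\section{Extension to Majority}\label{sec:maj}

Lemma~\ref{lem:sign} also holds for a top gate that accepts when the sum $L$ of its inputs is at
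least an integer $\theta$: take $F=2(\theta-L)-1$. No other step uses sparsity, so
Theorem~\ref{thm:main} and Corollary~\ref{cor:acc} remain true with $\MAJ$ as the top gate. In
particular, we recover the lower bound of Chen and Ren~\cite{CR20} for $\qNP$ against
$\MAJ\circ\ACC^0\circ\THR$. We do not recover their average-case results.

\section{NEXP Lower Bounds}\label{sec:nexp}

For $\NEXP$ we use the following counterpart of Theorem~\ref{thm:mw}.

\begin{theorem}[\cite{Wil13}]\label{thm:w}
Suppose that for every $c$, GAP-UNSAT for circuits with $n$ inputs and size at most $n^c$ is
solvable in nondeterministic time $O(2^n/n^c)$. Then $\NEXP\not\subset\Ppoly$.
\end{theorem}

This result is often quoted with a single algorithm that saves a factor $n^{\omega(1)}$. We
recall the standard proof to confirm that it calls on only one value of $c$. The nondeterministic
time hierarchy theorem gives a language $A\in\NTIME[2^\ell]\setminus\NTIME[2^\ell/\ell]$. It has
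a PCP verifier with $\ell+O(\log\ell)$ random bits, $\poly(\ell)$ running time, perfect
completeness, and soundness error $1/2$~\cite{BGHSV05}. If $\NEXP\subset\Ppoly$, the easy witness
lemma~\cite{IKW02,Wil13} says that each string in $A$ has an always-accepted proof that is the
truth table of a $\poly(\ell)$-size circuit. Guess this circuit, and let $D$ output $1$ on the
random strings that make the verifier reject. Then $D$ is a GAP-UNSAT instance with
$\ell+O(\log\ell)$ inputs and size $\poly(\ell)$. For a large enough $c$, solving it puts $A$ in
$\NTIME[2^\ell/\ell]$, a contradiction.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Suppose $\NEXP$ has polynomial-size $f\circ\C$ circuits. Then $\NEXP\subset\Ppoly$, and
Theorem~\ref{thm:alg} applies with $S(N)=N^a$ for some $a$. Fix any $c$. For $s\le n^c$ we have
$B\le n^b$ for some constant $b$. Answering the calls with the $\#$SAT algorithm for exponent
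$b+c$ solves GAP-UNSAT in nondeterministic time
\[O(n^b\cdot2^n/n^{b+c})=O(2^n/n^c).\]
Theorem~\ref{thm:w} now gives $\NEXP\not\subset\Ppoly$, a contradiction.
\end{proof}

\end{document}
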